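\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\let\p\partial

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the equivalence\\[2mm]
of conditional symmetry and reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\begin{abstract}\noindent
Zhdanov, Tsyfra and Popovych proved that, under a rank condition, a
partial differential equation is conditionally invariant with respect to
an involutive family of operators if and only if the corresponding Ansatz
reduces it. We give a shorter proof, for equations of any order in any
number of independent variables. One chain-rule identity takes the place
of the preparatory lemmas, and one application of the implicit function
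theorem takes the place of the integration of an over-determined system.
As an illustration, the reduction conditions for the nonlinear wave
equation are obtained without computing a prolongation.
\end{abstract}

\section{Introduction}

Non-classical symmetries go back to the work of Bluman and Cole on the
heat equation \cite{BC}. Their systematic use for nonlinear partial
differential equations (PDEs) began with Olver \& Rosenau \cite{OR},
Fushchych \& Tsyfra \cite{FT} and Levi \& Winternitz \cite{LW}. In this
approach one looks for first-order operators that satisfy a conditional
invariance criterion and builds an Ansatz from their first integrals. In
the direct approach of Clarkson \& Kruskal \cite{CK} one starts from an
Ansatz and requires that it lower the number of independent variables.

Fushchych \& Zhdanov \cite{FZ} showed that conditional invariance under an
involutive family leads to reduction. Olver \cite{O94} related reduction to
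compatible differential constraints for second-order equations in two
variables. The general equivalence of the two approaches for a scalar PDE
is Theorem~1 of Zhdanov, Tsyfra \& Popovych \cite{ZTP}.

The proof in \cite{ZTP} has two stages. The first shows that conditional
invariance survives a change of the family, passes to a commuting family,
straightens it, and compares two forms of the invariance criterion. In the
second, Hadamard's lemma turns the criterion into a system
$\Lambda_{y_a}=F_a\Lambda$, where $\Lambda$ is the left-hand side of the
equation after substitution of the Ansatz. Compatibility conditions for the
$F_a$ are derived and extended across the zeros of $\Lambda$, a potential
for the $F_a$ is found, and the system is integrated. The later treatment
by Boyko, Kunzinger \& Popovych \cite[Theorem~2 and Lemma~3]{BKP} also
rests on integrating a system of this form. (Its details are deferred there
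to a separate paper, which we have not seen.)

We replace the first stage by a single identity, valid for any family
(Lemma~\ref{lem}). In the second stage we solve $\Lambda=0$ for one
variable and observe that the solution does not depend on $y$. The tools
needed for this are those that prove Hadamard's lemma itself. Thus the
proof ends where the earlier ones begin to integrate, and the functions
$F_a$ never appear.

The ingredients are classical. The form (\ref{prol}) of the prolongation
formula was used in this context in \cite{OR}; see also \cite{KP}. Solving
the equations of an invariant manifold in order to express it through
invariants is an old device of group analysis, see \cite[\S18]{Ov} and
compare \cite[Proposition~2.18]{O93}. The two-variable argument of
\cite{O94} likewise works with an equation in solved form. The integral in
(\ref{fact}) is Hadamard's. Our contribution is to combine these into a
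short proof of the general theorem. The definitions below are those of
\cite{ZTP}, and no result of that paper is used.

\section{Ans\"atze and involutive families of operators}

As in \cite{ZTP}, all considerations are local. Functions are smooth, and
functions are called independent if their differentials are linearly
independent. Let $x=(x_1,\ldots,x_n)$ and $m<n$. The indices $a,b$ run from
$1$ to $m$. Consider operators
\begin{equation}\label{Q}
Q_a=\sum_{i=1}^n\xi_{ai}(x,u)\frac{\p}{\p x_i}+\eta_a(x,u)\frac{\p}{\p u}
\end{equation}
satisfying the condition
\begin{equation}\label{rank}
{\rm rank}\,\|\xi_{ai}\|=m.
\end{equation}

\noindent{\bf Definition 1.} The family (\ref{Q}) is {\em involutive} if
each commutator $[Q_a,Q_b]$ is a linear combination of $Q_1,\ldots,Q_m$
with smooth coefficients.
\medskip

\noindent{\bf Definition 2.} An {\em Ansatz} is a relation
\begin{equation}\label{ans}
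\omega(x,u)=\varphi\bigl(\omega_1(x,u),\ldots,\omega_{n-m}(x,u)\bigr),
\end{equation}
where $\omega,\omega_1,\ldots,\omega_{n-m}$ are independent, $\omega_u\ne0$,
and $\varphi$ is arbitrary. It {\em corresponds} to the family (\ref{Q}) if
$Q_a\omega=Q_a\omega_j=0$ for all $a$ and $j$.
\medskip

By the Frobenius theorem, an involutive family of $m$ pointwise linearly
independent operators in $n+1$ variables has locally $n+1-m$ independent
first integrals. By (\ref{rank}), $\p/\p u$ is not a combination of the
$Q_a$, so one of these integrals has a nonzero $u$-derivative. Hence every
involutive family satisfying (\ref{rank}) has a corresponding Ansatz.

Given an Ansatz, put $z_j=\omega_j$, $v=\omega$, and complete these
functions in any way to coordinates $(y,z,v)$, $y=(y_1,\ldots,y_m)$, in the
space of $(x,u)$. The Ansatz becomes $v=\varphi(z)$. The operators of a
corresponding family annihilate $z$ and $v$ and are linearly independent,
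so
\begin{equation}\label{lam}
Q_a=\sum_b\lambda_{ab}\frac{\p}{\p y_b},\qquad
\lambda_{ab}=Q_ay_b,\qquad \det\|\lambda_{ab}\|\ne0 .
\end{equation}

\section{Conditional symmetry of PDEs}

Let $L$ be a smooth function on an open domain $\cD$ of the jet space
$J^{(r)}$, $r\ge1$. Consider the PDE
\begin{equation}\label{pde}
L(x,u_{(r)})=0,
\end{equation}
where $u_{(r)}$ consists of the derivatives $u_\alpha$, $|\alpha|\le r$.
Write $D_i$ for the total derivatives, $D^\alpha$ for their products, and
put
\begin{gather*}
Y_a=\sum_i\xi_{ai}u_{x_i}-\eta_a,\qquad \cL=\{L=0\}\subset\cD,\\
\cM=\{D^\alpha Y_a=0\ \text{for all $a$ and $|\alpha|\le r-1$}\}\subset\cD,
\qquad \Lambda=L|_{\cM}.
\end{gather*}
The $r$th prolongation $Q_a^{(r)}$ of $Q_a$ is given by the standard formula
\cite[Theorem~2.36]{O93}
\begin{equation}\label{prol}
Q_a^{(r)}L=\sum_i\xi_{ai}D_iL
-\sum_{|\alpha|\le r}(D^\alpha Y_a)\frac{\p L}{\p u_\alpha}.
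\end{equation}

\noindent{\bf Definition 3.} PDE (\ref{pde}) is {\em conditionally
invariant} with respect to the involutive family (\ref{Q}) if
$Q_a^{(r)}L=0$ on $\cL\cap\cM$ for all $a$. In particular, this is so when
$\cL\cap\cM$ is empty.
\medskip

To substitute an Ansatz one must be able to regard $v$ as a function of
$(y,z)$. We therefore keep the standing assumption of \cite{ZTP} that the
implicit function theorem applies to this change of variables: a graph
$u=f(x)$ representing a jet from $\cD$ can locally be written as
$v=g(y,z)$. Then $y$, $z$ and the derivatives of $v$ up to order $r$ are
coordinates on $\cD$. Let $w$ denote the collection of $z$, $v$ and the
derivatives of $v$ with respect to $z$ alone.

\begin{lem}\label{lem}
Let Ansatz (\ref{ans}) correspond to the family (\ref{Q}). Then $(y,w)$ are
coordinates on $\cM$, and $\Lambda(y,w)$, with $\varphi$ written for $v$, is
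the result of substituting the Ansatz into $L$. Moreover,
\begin{equation}\label{key}
Q_a^{(r)}L\,\Big|_{\cM}=\sum_b\lambda_{ab}\frac{\p\Lambda}{\p y_b}.
\end{equation}
\end{lem}
{\bf Proof.} Let a hypersurface $\Gamma$ be given both by $u=f(x)$ and by
$v=g(y,z)$. Regard $\Phi=v-g(y,z)$ as a function of $(x,u)$. Differentiating
$\Phi(x,f(x))=0$ gives $\Phi_{x_i}=-f_{x_i}\Phi_u$ on $\Gamma$. Hence
$Q_a\Phi=-\Phi_uY_a$ on $\Gamma$, and $\Phi_u\ne0$ there because
$d\Phi\ne0$. Computing $Q_a\Phi$ from (\ref{lam}) instead, we get
\begin{equation}\label{char}
\Phi_uY_a=\sum_b\lambda_{ab}\,g_{y_b}\quad\text{on }\Gamma .
\end{equation}
So the tuples $(Y_a)$ and $(g_{y_b})$ of functions on $\Gamma$ differ by an
invertible matrix factor. One of them vanishes at a point together with its
derivatives up to order $r-1$ if and only if the other does. Thus $\cM$ is
defined by the vanishing of all derivatives of $v$ that involve $y$, and the
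remaining coordinates are $(y,w)$.

Consequently $\cM$ consists exactly of the jets of the hypersurfaces
$v=\varphi(z)$: for a given jet, take a polynomial $\varphi$ with the
derivatives prescribed by $w$. On such a hypersurface $\Gamma$ the function
$L$ equals $\Lambda(y,w(z))$, where $w(z)$ consists of $z$, $\varphi(z)$ and
the derivatives of $\varphi$. This is the assertion about substitution.

By (\ref{char}), $Y_a\equiv0$ on this $\Gamma$, that is, $Q_a$ is tangent to
$\Gamma$. The second sum in (\ref{prol}) vanishes, and the first is the
derivative of $\Lambda(y,w(z))$ along $Q_a$. Since $Q_az=0$, the chain rule
gives (\ref{key}). $\rhd$
\medskip

The matrix $\|\lambda_{ab}\|$ is invertible, so conditional invariance says
precisely that
\begin{equation}\label{crit}
\frac{\p\Lambda}{\p y_1}=\dots=\frac{\p\Lambda}{\p y_m}=0
\quad\text{at every zero of }\Lambda .
\end{equation}

\noindent{\bf Note.} The right-hand side of (\ref{key}) involves $L$ only
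through $\Lambda$. Hence the second definition of conditional invariance in
\cite{ZTP}, which has $\Lambda$ in place of $L$, is also equivalent to
(\ref{crit}).

\section{Reduction of PDEs}

By Lemma~\ref{lem}, substituting the Ansatz into (\ref{pde}) gives the
equation $\Lambda(y,w)=0$. Let $p\le r$ be its order.
\medskip

\noindent{\bf Definition 4.} Ansatz (\ref{ans}) {\em reduces} PDE
(\ref{pde}) if, near each point of $\cM$,
\begin{equation}\label{red}
\Lambda(y,w)=H(y,w)\,\widetilde L(w),
\end{equation}
where $H$ does not vanish and $H$, $\widetilde L$ are smooth functions of
order at most $p$. The equation $\widetilde L=0$ is the {\em reduced
equation}.

\begin{theo}[\cite{ZTP}]\label{main}
Suppose that PDE (\ref{pde}) is conditionally invariant with respect to an
involutive family (\ref{Q}) satisfying (\ref{rank}), and that $\Lambda$
either has maximal rank on $\cL\cap\cM$ (that is, $d\Lambda\ne0$ there) or
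vanishes identically. Then any Ansatz corresponding to the family reduces
(\ref{pde}).

Conversely, if Ansatz (\ref{ans}) reduces (\ref{pde}), then it corresponds
to an involutive family (\ref{Q}) satisfying (\ref{rank}) with respect to
which (\ref{pde}) is conditionally invariant.
\end{theo}
{\bf Proof.} {\em Conditional symmetry $\Rightarrow$ reduction.}
We omit from $w$ the derivatives of order greater than $p$, on which
$\Lambda$ does not depend. If $\Lambda\equiv0$, take $H=1$,
$\widetilde L=0$. On the open set where $\Lambda\ne0$, which is all of $\cM$
if $\cL\cap\cM$ is empty, take $H=\Lambda$, $\widetilde L=1$.

It remains to consider a zero of $\Lambda$ at which $d\Lambda\ne0$. By
(\ref{crit}), $\Lambda_s\ne0$ at this point for some coordinate $s$ among
the $w$. Write $w=(s,w')$. By the implicit function theorem the point lies
in an open coordinate box in which $\Lambda_s\ne0$ and the zeros of
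$\Lambda$ form a smooth graph $s=h(y,w')$ over the corresponding box of the
variables $(y,w')$. Differentiating $\Lambda(y,h,w')=0$ and using
(\ref{crit}), we obtain
\[
h_{y_a}=-\Lambda_{y_a}/\Lambda_s=0 .
\]
Hence $h=h(w')$, and the fundamental theorem of calculus gives
\begin{equation}\label{fact}
\Lambda(y,s,w')=\bigl(s-h(w')\bigr)
\int_0^1\Lambda_s\bigl(y,\,h+t(s-h),\,w'\bigr)\,dt .
\end{equation}
The integral is smooth, and it does not vanish because $\Lambda_s$ has
constant sign in the box. This is (\ref{red}) with $\widetilde L=s-h(w')$.
\medskip

\noindent{\em Reduction $\Rightarrow$ conditional symmetry.}
Take $Q_a=\p/\p y_a$. These operators commute and annihilate $\omega$ and
the $\omega_j$. They satisfy (\ref{rank}): otherwise $\p/\p u$ would be a
combination of them at some point, contrary to $\omega_u\ne0$. If
$\Lambda(y^0,w^0)=0$, then (\ref{red}) gives $\widetilde L(w^0)=0$, so
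$\Lambda(y,w^0)=0$ for all $y$ near $y^0$. Hence (\ref{crit}) holds. $\rhd$
\medskip

This completes the proof of the theorem. We add that on a product domain
the local factorizations fit together into a single one.

\begin{cor}\label{glob}
Under the hypotheses of the first part of Theorem~\ref{main}, let $\cM$ be
the product $V\times U$ in the coordinates $(y,w)$, with $V$ connected. Then
for any $y^0\in V$ relation (\ref{red}) holds on all of $\cM$ with
$\widetilde L(w)=\Lambda(y^0,w)$.
\end{cor}
{\bf Proof.} If $\Lambda\equiv0$, take $H=1$. Otherwise fix $w^0\in U$, and
call $y,y'\in V$ equivalent if $\Lambda(y,\cdot)$ and $\Lambda(y',\cdot)$
differ near $w^0$ by a smooth non-vanishing factor. By (\ref{red}) the
equivalence classes are open, so there is only one. Near any point
$(y^1,w^0)$ the function $\Lambda(y,w)$ is a smooth non-vanishing multiple of
$\Lambda(y^1,w)$ by (\ref{red}), and therefore of $\Lambda(y^0,w)$. These
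local factors agree on overlaps, since they are uniquely determined on the
set $\Lambda\ne0$, which is dense by the rank hypothesis. $\rhd$

\section{Application: the nonlinear wave equation}

Identity (\ref{key}) also shortens computations. Consider the example
treated in \cite{ZTP},
\begin{equation}\label{wave}
\Box u=F(u),\qquad x=(x_0,x_1,x_2,x_3),
\end{equation}
with smooth $F\not\equiv0$. Take an involutive family of three operators
$Q_a=\sum_\mu\xi_{a\mu}(x)\,\p/\p x_\mu$ satisfying (\ref{rank}). Its first
integrals are $u$ and a function $z(x)$, and the Ansatz $u=\varphi(z)$ gives
\[
\Lambda=A\varphi''+B\varphi'-F(\varphi),\qquad
A=z_{x_0}^2-z_{x_1}^2-z_{x_2}^2-z_{x_3}^2,\qquad B=\Box z .
\]
By Lemma~\ref{lem}, conditional invariance means that
\[
(Q_aA)\varphi''+(Q_aB)\varphi'=0\quad\text{whenever}\quad
A\varphi''+B\varphi'=F(\varphi).
\]
Fix a value of $\varphi$ with $F(\varphi)\ne0$. At a point where
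$(A,B)\ne(0,0)$, the second equation defines a line in the
$(\varphi'',\varphi')$-plane that misses the origin. A linear form vanishing
on such a line is zero, so $Q_aA=Q_aB=0$. These equalities extend by
continuity to the closure of the set of such points, and they are trivial
outside it. They are clearly also sufficient. Thus (\ref{wave}) is
conditionally invariant if and only if locally
\[
z_{x_0}^2-z_{x_1}^2-z_{x_2}^2-z_{x_3}^2=f_1(z),\qquad \Box z=f_2(z)
\]
for some functions $f_1,f_2$. This is the d'Alembert--Hamilton system, which
\cite{ZTP} derives from conditional invariance by way of six determining
equations for the coefficients of the operators.

\section{Concluding remarks}

The proof of Theorem~\ref{main} consists of identity (\ref{key}) and the
observation that $h_{y_a}=0$. It treats one operator and several operators
alike, and it produces the reduced equation in the solved form $s=h(w')$.
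The factorization (\ref{fact}) uses only first derivatives of $\Lambda$.

Two examples show that the rank hypothesis and the local character of the
theorem are both needed. In each of them $n=2$, $Q=\p/\p x_1$, $y=x_1$,
$z=x_2$, and the Ansatz is $u=\varphi(x_2)$.

The equation $(u_{x_2}-x_1)^2=0$ is conditionally invariant. It is not
reduced, because the zeros of $\Lambda=(\varphi'-y)^2$ depend on $y$. So the
rank hypothesis cannot be dropped.

Next, remove the ray $x_1=0$, $x_2\ge0$ from the plane. Put $k=e^{-1/x_2}$
for $x_1>0$, $x_2>0$, and $k=0$ elsewhere. The function $k$ is smooth on the
slit plane and $k_{x_1}=0$, so the equation $u_{x_2}-k=0$ satisfies all
hypotheses of the first part of Theorem~\ref{main}. For $z>0$, however, the
equation $\Lambda=0$ reads $\varphi'=0$ if $y<0$ and $\varphi'=e^{-1/z}$ if
$y>0$. No single $\widetilde L$ serves the whole domain. A global statement
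therefore requires a condition on the domain, such as that of
Corollary~\ref{glob}.

\end{document}
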